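# Keeping Impatient Agents in Line: Optimal Queue Design under Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a designer who controls admission, service order and information in a queue whose members may leave at any moment. Che and Tercieux showed that first-come-first-served (FCFS) is optimal under linear waiting costs, and left discounting open. We solve the problem for every discount function, when arrival rates are nonincreasing and service capacity is concave in queue length. The solution is a *memoryless queue*, in which an explicit lottery over places in line makes the waiting time exactly exponential. It does not depend on the discount function, and it attains the same value as under linear costs. When participation binds, a constant service hazard is necessary, and FCFS without removals is strictly suboptimal. When agents instead have constant absolute risk aversion over waiting time, FCFS is optimal among designs without removals.

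## 1 Introduction

Call centers, repair shops and matching platforms all depend on people being willing to wait. A line keeps servers busy, but anyone in it can walk away. The operator must choose whom to admit, whom to serve and what to disclose so that staying remains worthwhile at every moment.

Che and Tercieux (2021) solve this problem when waiting costs are linear in time. Their optimal design caps the queue, serves FCFS and discloses nothing. Linearity matters, because an entrant then cares only about her mean wait, which the order of service cannot change. Their concluding remarks leave nonlinear time preferences open. They conjecture that risk aversion over waiting time supports FCFS, while risk-loving preferences such as exponential discounting work against it. To our knowledge, the optimal design under discounting has remained unknown, even for a single server.

We find it with an idea from Saeedi, Shen and Shourideh (2024), whose principal keeps an agent waiting for information. When the agent is the less patient party, the principal steers her belief to a stationary point. He then ends her wait at the constant Poisson rate that leaves her indifferent to quitting at every instant. A queue designer would like to do the same, but he cannot choose the distribution of waits freely. Serving one agent delays another, and unused capacity cannot be stored.

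We obtain three results. First, these physical constraints do not prevent Poisson timing. We construct a service order under which an agent's belief about her own place in line never changes while she waits. Her wait is then exactly exponential (Theorem 1). The construction combines a lottery for newcomers with occasional promotions of incumbents.

Second, this order solves the design problem for every discount function, among all history-dependent designs in steady state (Theorem 2). Discounting therefore costs the designer nothing, provided he changes the order of service. When participation binds, every optimal design has a constant service hazard. Without removals, FCFS, last-come-first-served (LCFS) and random order all fail (Proposition 1). This confirms the risk-loving half of the conjecture for discounting and identifies what replaces FCFS.

Third, we confirm the other half for constant absolute risk aversion, among designs that do not remove admitted agents (Proposition 2).

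Throughout, arrival rates are nonincreasing in queue length. This covers the standard models listed in Section 2.1. The regularity condition of Che and Tercieux also allows slowly increasing arrival rates, which we do not treat.

**Related Literature.** The closest paper is Che and Tercieux (2021); Che (2026) surveys the area. We use their primitives and objective. The relaxed problem below, the optimality of a cutoff in it, and the monotonicity of beliefs under FCFS are theirs, and we reprove the versions we need. Their service rules depend on queue length and order of arrival, and their necessity result for FCFS concerns that class. Our rule lies outside it.

The study of incentives in queues goes back to Naor (1969) and Hassin (1985). Mandelbaum and Shimkin (2000) analyze rational abandonment under a fixed discipline. Lingenbrink and Iyer (2019) and Anunrojwong, Iyer and Lingenbrink (2024) design information about the decision to join, also under a fixed discipline. Ashlagi and Root (2026) study competition between queues that agents join irrevocably.

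Random insertion into a line appears in Kelly (1979). Leshno (2022) uses it to equalize *expected* waits across queue lengths, whereas we control the entire distribution of the wait. That FCFS minimizes the dispersion of waits is due to Kingman (1962) and Vasicek (1977). We also use the renewal description of quasi-stationary distributions in Ferrari, Kesten, Martínez and Picco (1995).

Finally, DeJarnette, Dillenberger, Gottlieb and Ortoleva (2020) study attitudes toward time lotteries. Koh, Sanguanmoo and Zhong (2024) show how these attitudes shape dynamic persuasion. Like Saeedi, Shen and Shourideh (2024), they have one agent and no capacity constraint.

Section 2 sets out the model and Section 3 works through a queue with two places. Section 4 constructs the memoryless queue, Section 5 establishes optimality, and Section 6 gives extensions. Proofs are in the Appendix.

## 2 The General Model

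A designer ("he") runs a queue in continuous time. When it holds $k$ agents, including those in service, a new agent ("she") arrives at rate $\lambda_k$ and the total service rate is $\mu_k$. Service is worth $V>0$ to an agent, and waiting has flow cost $C>0$. Write $q_k=\mu_k-\mu_{k-1}$.

**Assumption 1.** *The sequence $\lambda_k\ge0$ is nonincreasing, with $\lambda_0>0$. The sequence $\mu_k$ is nondecreasing, concave and bounded, with $\mu_0=0$ and $V\mu_1>C$.*

A *design* specifies whom to admit, whom to remove, what private messages to send, and a service rate $s_i\geq 0$ for each waiting agent. All of these may be random, may depend on the whole history, and may change at any instant. Service rates must satisfy

$$\sum_{i\in S}s_i\le\mu_{|S|}\quad\text{for every set } S \text{ of waiting agents,}$$

with equality for the whole queue. FCFS gives rate $q_\ell$ to the $\ell$-th oldest agent, and preemptive LCFS gives it to the $\ell$-th youngest. Random order gives each agent $\mu_k/k$.

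We consider designs in steady state. That is, the process of admissions, stays and outcomes is stationary, and the queue length $N$ has finite mean. Let $p_k=\Pr(N=k)$, and define throughput and mean length by

$$\Theta=\sum_k\mu_kp_k,\qquad L=\sum_kkp_k .$$

Let $\gamma$ be the admission rate. For a typical admitted agent, let $T$ be the length of her stay and $Y\in\{0,1\}$ the indicator that it ends in service. Her payoff is

$$YVD(T)-C\int_0^TD(x)\,dx .$$

A *discount function* $D$ is continuous, positive and nonincreasing, with $D(0)=1$. Linear waiting costs correspond to $D\equiv1$, and exponential discounting to $D(t)=e^{-\delta t}$.

The agent knows the design and arrives with steady-state beliefs. She observes only her messages and the time she has waited, which we call her *age*. She may quit at any moment, forgoing service and all further costs.

Each service earns the provider $R>0$. For a weight $\alpha\in[0,1]$, the designer's payoff is the steady-state flow

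$$(1-\alpha)R\,\Theta+\alpha\,(V\Theta-CL).\tag{1}$$

**Definition 1.** A design is *obedient* if every admitted agent finds it optimal to stay until she is served or removed. It is *optimal* if it maximizes (1) among obedient designs.

Voluntary departures can be relabeled as removals, so requiring obedience loses nothing.

### 2.1 Examples of the Environment

**Call centers.** With $c$ servers, $\lambda_k=\lambda$ and $\mu_k=\mu\min\{k,c\}$.

**Repair shops.** With $n$ machines, $\lambda_k=\lambda(n-k)^+$.

**Matching platforms.** Suppose agents arrive at rate $\eta$ and each pair is compatible with probability $\pi$. A newcomer needs to wait only if she finds no partner, so $\lambda_k=\eta(1-\pi)^k$ and $\mu_k=\eta-\lambda_k$.

**Delayed outside options.** Suppose service yields $v_1$, leaving yields $v_0\in(0,v_1)$, and both are discounted at rate $\delta$. Up to a constant, this is our payoff with $V=v_1-v_0$ and $C=\delta v_0$. The indifference rate $C/V=\delta v_0/(v_1-v_0)$ is the stationary revelation rate in Saeedi, Shen and Shourideh (2024, Proposition 2).

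### 2.2 Solving the Model

An agent can always ignore her messages and quit at a fixed age $t$. Obedience therefore requires

$$M(t):=\mathbb E\left[\mathbf 1\{T>t\}\left(YVD(T)-C\int_t^TD(x)\,dx\right)\right]\ge0\quad\text{for all }t\ge0.\tag{2}$$

If no messages are sent, deadlines are her only strategies, and (2) is also sufficient.

**Lemma 1.** *Every design satisfies*

$$\mu_{k+1}p_{k+1}\le\lambda_kp_k\quad\text{for all }k.\tag{3}$$

*If $D$ is a discount function, then also*

$$V\Theta-CL=\gamma\left[M(0)+\int_0^\infty M(t)\,d\frac1{D(t)}\right].\tag{4}$$

Identity (4) writes the agents' flow surplus as a weighted sum of the slacks in (2). With linear costs, all the weight is at age zero, so slack at later ages is free. With strict discounting, slack at any age uses up surplus.

It follows that no obedient design earns more than the value of

$$\max_p\ (1-\alpha)R\,\Theta+\alpha(V\Theta-CL)\quad\text{subject to (3) and } V\Theta\ge CL.\tag{P}$$

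Let $\bar k=\inf\{k:\lambda_k=0\}\le\infty$. A *cutoff* $\kappa\in[0,\bar k]$ removes no one and admits agents at rates

$$a_k=\lambda_k\min\{1,(\kappa-k)^+\}.$$

It caps the queue at $K=\lceil\kappa\rceil$ and rations the last place. We call $\kappa=\bar k$ the *uncontrolled queue*, and allow $\kappa=\infty$ only if that queue is positive recurrent. Write $p^\kappa$ for the stationary distribution under $\kappa$.

**Lemma 2.** *If $p$ has finite mean and satisfies (3), there is a cutoff $\kappa$ with the same mean such that*

$$\sum_kg(k)p^\kappa_k\ge\sum_kg(k)p_k\quad\text{for every concave }g.$$

*For $g=\mu$, the inequality is strict if $p\ne p^\kappa$ and $\mu_K<K\mu_1$. Problem (P) is solved by a cutoff $\kappa^*>0$.*

It remains to find a service order that makes $\kappa^*$ obedient.

## 3 A Simplified Example

Consider one server with $\lambda=\mu=1$, and let $V=3$, $C=2$, $\alpha=0$ and $D(t)=e^{-\delta t}$. The solution of (P) caps the queue at two. Then $p=(\frac13,\frac13,\frac13)$, $\Theta=\frac23$ and $L=1$, so $V\Theta=CL$.

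Under FCFS, an entrant is equally likely to be first or second. Her payoff is

$$\left(3+\frac2\delta\right)\frac12\left[\frac1{1+\delta}+\frac1{(1+\delta)^2}\right]-\frac2\delta=-\frac{\delta}{2(1+\delta)^2}.$$

For any $\delta>0$, she refuses to join. Her service hazard starts at $\frac12$, below the break-even rate $C/V=\frac23$, and the compensation comes too late. Random order has the opposite defect. Its hazard starts at $\frac34$ and falls to $(3-\sqrt3)/2<\frac23$, so she eventually quits.

Now serve the head of the line and add two rules:

- A newcomer who finds one agent goes ahead of her with probability $\frac13$.
- When both places are full, the two agents swap at rate $\frac13$.

The first agent is pushed back at rate $\frac13$ *whether or not anyone is behind her*. The second moves up at rate $\frac43$. The probabilities $x_1,x_2$ of being in each place at age $t$ thus satisfy

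$$\dot x_1=-\tfrac43x_1+\tfrac43x_2,\qquad\dot x_2=\tfrac13x_1-\tfrac43x_2,\qquad x(0)=\left(\tfrac23,\tfrac13\right).$$

The solution is $x(t)=e^{-2t/3}x(0)$. Waiting teaches the agent nothing about her place, and her hazard is always $\frac23$. She is willing to stay at every age, for every $\delta$.

## 4 The Memoryless Queue

We now generalize the example. Fix nonincreasing admission rates $a_k$ with $a_0>0$, for which the queue length has a stationary distribution $p$. Let $K=\inf\{k:a_k=0\}\le\infty$ and

$$G_\ell=\Pr(N\ge\ell),\qquad h=\Theta/L .$$

Define a lottery $J$ over places $1,\dots,K$, with $J=\infty$ allowed if $K=\infty$, by

$$\Pr(J\ge\ell)=h\,\frac{\sum_{j\ge\ell}G_j}{\sum_{j\ge\ell}\mu_jp_j},\qquad 1\le\ell\le K.\tag{5}$$

**Definition 2.** The *memoryless queue* keeps agents in a line, removes no one and sends no messages. All draws of $J$ are independent.

1. The agent in place $\ell$ is served at rate $q_\ell$. When she leaves, those behind her move up.
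2. A newcomer who finds $k$ agents draws $J$ and takes place $\min\{J,k+1\}$.
3. At rate $a_{m-1}-a_m$, the agent in place $m$ draws $J$ and moves to place $\min\{J,m\}$.

In rules 2 and 3, everyone who is overtaken moves back one place.

**Theorem 1.** *Formula (5) defines a probability distribution. In the memoryless queue, the queue length has distribution $p$, and*

$$\Pr(\text{an agent is in place }\ell\text{ at age }t)=e^{-ht}\,\frac{G_\ell}{L}\quad\text{for all }\ell\text{ and }t.$$

*In particular, the waiting time is exponential with rate $h$.*

The two lotteries play different roles. In a long queue, fewer newcomers are admitted, so fewer of them overtake a given agent. Rule 3 makes up exactly this shortfall with promotions from behind her. Her place then evolves in a way that does not depend on the queue length.

Rule 2 gives a newcomer the same distribution of places as a typical incumbent. She therefore starts at a stationary belief and stays there.

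**Example 1.** Take one server with $\lambda=\mu$ and an integer cap $K$. Then $h=2\mu/(K+1)$, and $J$ is a uniform draw from $\{1,\dots,K+1\}$, truncated at $K$. Only the agent in place $K$ is ever promoted. With $\lambda<\mu$ and no cap, (5) gives $J=\infty$, and the rule reduces to FCFS.

## 5 Optimal Queues and Time Preferences

### Impatient Agents

Our main result is that the bound (P) is attained.

**Theorem 2.** *For every discount function and every $\alpha\in[0,1]$, the memoryless queue with cutoff $\kappa^*$ is optimal. The designer's payoff is the value of (P).*

Neither the design nor its value depends on $D$. At every age, the agent's expected flow of benefits is $Vh$ and her flow cost is $C$. Since $Vh\ge C$, she wants to stay however she weights the future.

Say that *participation binds* if the uncontrolled queue is not feasible for (P) and every solution of (P) has $V\Theta=CL$. When $\alpha=0$, the first condition implies the second, because throughput is strictly increasing in the cutoff.

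**Proposition 1.** *Suppose that $D$ is a strictly decreasing discount function and participation binds.*

1. *In every optimal design, the service hazard equals $C/V$ at all ages:*
$$\Pr(T\in dt,\,Y=1)=\frac CV\Pr(T>t)\,dt .$$
2. *No design without removals that uses FCFS, preemptive LCFS or random order is optimal, whatever its admission rule and messages.*

When participation binds, the left side of (4) is zero. Every obedience constraint must then hold with equality, which pins down the hazard. FCFS serves newcomers too slowly, and the other two rules serve them too quickly.

The difference can be large.

**Example 2.** Take one server with $\rho=\lambda/\mu>1$, an integer cap $K$, and $D(t)=e^{-\delta t}$. Let $b=\mu/(\mu+\delta)$. Under FCFS, agents join only if

$$\frac{C}{C+\delta V}\le\mathbb Ee^{-\delta T}=\frac{\sum_{k=1}^K(\rho b)^k}{\sum_{k=1}^K\rho^k}\le K\max\{b,1/\rho\}^K .$$

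As $V$ grows, FCFS can thus sustain only $K=O(\log V)$. The memoryless queue has $h\ge\mu/(2K)$, so it sustains every $K\le\mu V/(2C)$. The server idles with probability of order $\rho^{-K}$. This is at best polynomially small in $V$ under FCFS, and exponentially small under the memoryless queue.

### Risk-Averse Agents

Now let $D(t)=e^{\beta t}$ with $0<\beta<C/V$. An agent served at age $T$ receives

$$\frac C\beta-\left(\frac C\beta-V\right)e^{\beta T}.$$

She dislikes delay and has constant absolute risk aversion $\beta$ over its length.

Let $T_k$ be the FCFS waiting time from place $k$. We use the following version of the inequality of Kingman and Vasicek.

**Lemma 3.** *For every design without removals and every nondecreasing $f\ge0$,*

$$\gamma\int_0^\infty f(t)\Pr(T>t)\,dt\ \ge\ \sum_k\mu_kp_k\int_0^\infty f(t)\Pr(T_k>t)\,dt .$$

**Proposition 2.** *Let $D(t)=e^{\beta t}$ with $0<\beta<C/V$. Among obedient designs without removals, (1) is maximized by a cutoff with FCFS and no messages.*

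Here the designer wants to make the wait as predictable as he can, and FCFS does this. Whether removals can help in this case remains open.

## 6 Extensions and Applications

### 6.1 Private Discount Functions

Suppose each agent privately draws her own discount function, and designs may condition on agents' reports. The argument for (4) applies conditional on each type, so obedience still implies $V\Theta\ge CL$. The memoryless queue is obedient for all types at once, and therefore remains optimal. The designer gains nothing by screening on patience, or even by observing it.

### 6.2 Welfare Measured at Arrival

Objective (1) counts benefits and costs when they occur. One could instead add up entrants' discounted utilities, replacing $V\Theta-CL$ in (1) by $\gamma M(0)$. By (4), this weakly lowers the payoff of every obedient design. If participation binds, both terms are zero at $\kappa^*$, so the memoryless queue remains optimal.

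We do not characterize the optimum for this alternative objective when participation is slack. Under exponential discounting, however, the memoryless queue weakly improves on any obedient FCFS cutoff design. With the same cutoff, it is obedient by (4), and it has the same throughput and mean wait. By Lemma 3 with $f(t)=\mathbf 1\{t>x\}$, its wait is larger in the convex order, so $\mathbb Ee^{-\delta T}$ is weakly higher.

## 7 Conclusion

Linear waiting costs separate two regimes of queue design. Agents who are averse to time risk call for the predictable waits of FCFS. Agents who discount call for waits in which elapsed time carries no information. A shared service system can provide such waits exactly, with no loss of throughput and no knowledge of how impatient its users are.

## A Proofs

We use Little's law in its general form (Baccelli and Brémaud, 2003, Chapter 3). In a stationary system, the expected number of agents in a given condition equals the admission rate times the expected time a typical agent spends in that condition.

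### A.1 Proof of Lemma 1

The queue length crosses upward from $\{0,\dots,k\}$ only through an arrival at length $k$, so it does so at rate at most $\lambda_kp_k$. Every service at length $k+1$ is a downward crossing, and these occur at rate $\mu_{k+1}p_{k+1}$. Upward and downward crossing rates are equal in steady state, which gives (3). The same argument gives a fact used below:

$$\text{without removals, agents who find } k-1 \text{ others are admitted at rate } \mu_kp_k.\tag{6}$$

For (4), note that $Y=1$ implies $T>0$ almost surely. For each realization,

$$YD(T)\left[1+\int_0^Td\frac1{D(t)}\right]=Y,$$

$$\int_0^TD(x)\,dx+\int_0^T\!\!\int_t^TD(x)\,dx\;d\frac1{D(t)}=T.$$

All terms are nonnegative, and $\gamma\mathbb EY=\Theta$ and $\gamma\mathbb ET=L$ are finite. Multiply the first identity by $V$ and the second by $C$, subtract, and take expectations. Fubini's theorem gives (4). ∎

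### A.2 Proof of Lemma 2

*Matching the mean.* The ratios $\lambda_k/\mu_{k+1}$ are nonincreasing. If all are at least one, then $p^\kappa$ is nondecreasing on $\{0,\dots,K-1\}$, so its mean tends to infinity with $\kappa$.

Otherwise the uncontrolled queue has a stationary law $p^{\bar k}$ whose tail decays at least geometrically. By (3), $p$ vanishes outside the support of $p^{\bar k}$, and $p_k/p^{\bar k}_k$ is nonincreasing on that support. Hence the mean of $p$ is at most that of $p^{\bar k}$, with equality only if $p=p^{\bar k}$.

In both cases, $L$ and $\Theta$ are continuous in the cutoff and vanish at $\kappa=0$. So some $\kappa$ matches the mean of $p$, and either $p=p^\kappa$ or $0<\kappa<\infty$.

*The comparison.* We use the sign-change criterion of Karlin and Novikoff (1963). Suppose $d=p-p^\kappa\ne0$. By (3), $p_k/p_k^\kappa$ is nonincreasing on $\{0,\dots,K-1\}$. Also $d_k\ge0$ for $k>K$. Thus $I=\{k:d_k<0\}$ is a nonempty interval ending at $K-1$ or $K$.

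Given a concave $g$, let $\bar g$ be the affine function that agrees with $g$ at the endpoints of $I$. If $I$ is a single point, take a supporting line there. Then $g\ge\bar g$ on $I$ and $g\le\bar g$ elsewhere. Since $\sum d_k=\sum kd_k=0$,

$$\sum_kg(k)d_k=\sum_k\big(g(k)-\bar g(k)\big)d_k\le0 .$$

The same two moment conditions force $d$ to have positive entries on both sides of $I$. Hence $d_0>0$, and $d_{k'}>0$ for some $k'\ge K$ beyond $I$. If equality holds for $g=\mu$, then $\mu=\bar g$ at $0$, on $I$ and at $k'$. By concavity, $\mu$ is linear on $\{0,\dots,k'\}$, so $\mu_K=K\mu_1$.

*Existence.* Replacing $p$ by $p^\kappa$ preserves $L$ and weakly raises $\Theta$, so it suffices to consider cutoffs. Feasible cutoffs satisfy $L\le V\sup_k\mu_k/C$. They therefore form a compact subset of $[0,\infty]$, on which the objective is continuous. The cutoff $\kappa=1$ is feasible and gives a positive payoff because $V\mu_1>C$. Hence a maximizer $\kappa^*>0$ exists. ∎

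### A.3 Proof of Theorem 1

Reordering the line does not affect the queue length. It is a birth–death chain with rates $(a_k,\mu_k)$, so $a_kp_k=\mu_{k+1}p_{k+1}$ and $\gamma=\Theta$. The ratios $a_k/\mu_{k+1}$ are nonincreasing and $p$ is summable, so $L<\infty$. The system has a stationary version because it regenerates whenever it empties.

*Step 1: the lottery is well defined.* For $1\le j\le K$, let

$$r_j:=\frac{G_j}{\mu_jp_j}=\frac1{\mu_j}\sum_{i\ge0}\ \prod_{s=0}^{i-1}\frac{a_{j+s}}{\mu_{j+s+1}} .\tag{7}$$

Every factor is nonincreasing in $j$, so $r_j$ is nonincreasing. The fraction in (5) is the average of $r_j$ over $j\ge\ell$ with weights $\mu_jp_j$. It is therefore positive and nonincreasing in $\ell$. At $\ell=1$ it equals $L/\Theta=1/h$. Hence (5) is a tail distribution.

*Step 2: an agent's place is a Markov chain.* Condition on the entire history, and consider the agent in place $i$ of a queue of length $k\ge i$. Only four kinds of event affect her:

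- She is served, at rate $q_i$.
- Someone ahead of her is served, at rate $\mu_{i-1}$, and she moves to $i-1$.
- She draws $J$, at rate $a_{i-1}-a_i$, and moves to $\min\{J,i\}$.
- A newcomer or someone behind her draws $J\le i$, and she moves to $i+1$.

The last event occurs at rate

$$\Pr(J\le i)\left[a_k+\sum_{m=i+1}^k(a_{m-1}-a_m)\right]=a_i\Pr(J\le i).$$

Draws by agents ahead of her only permute the places ahead of her. All four rates are bounded and depend only on $i$. Her place is thus a time-homogeneous Markov chain, killed at service. Let $P_t$ be its transition semigroup.

*Step 3: the initial place.* Let $\nu_\ell=G_\ell/L$, which is a probability vector. By (6), a newcomer finds $k-1$ others with probability $\mu_kp_k/\Theta$. Her draw of $J$ is independent of $k$. So her initial place is at least $\ell$ with probability

$$\Pr(J\ge\ell)\,\frac{\sum_{j\ge\ell}\mu_jp_j}{\Theta}=\frac{\sum_{j\ge\ell}G_j}{L}.$$

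Her initial place therefore has distribution $\nu$.

*Step 4: the belief is stationary.* Place $\ell$ is occupied exactly when $N\ge\ell$. Little's law gives $G_\ell=\Theta\int_0^\infty(\nu P_s)_\ell\,ds$, that is,

$$\nu=h\int_0^\infty\nu P_s\,ds .$$

Multiplying on the right by $P_t$ gives

$$\nu P_t=h\int_t^\infty\nu P_s\,ds .$$

Each coordinate of $\nu P_t$ thus solves $\dot x=-hx$, so $\nu P_t=e^{-ht}\nu$. Summing over places gives $\Pr(T>t)=e^{-ht}$. ∎

### A.4 Proof of Theorem 2

By Lemma 1 and (2), the queue-length distribution of any obedient design is feasible for (P). Its payoff is therefore at most the value of (P).

The admission rates of $\kappa^*$ are nonincreasing, so Theorem 1 applies. The memoryless queue has distribution $p^{\kappa^*}$ and thus attains that value. Every admitted agent is served after an exponential wait with rate $h=\Theta/L\ge C/V$. Hence

$$M(t)=(Vh-C)\int_t^\infty D(x)e^{-hx}\,dx\ge0\quad\text{for all }t.$$

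No messages are sent, so the design is obedient. ∎

### A.5 Proof of Proposition 1

*Part 1.* By Theorem 2, the distribution $p$ of an optimal design solves (P). So $V\Theta=CL>0$. The function $M$ is nonnegative and right-continuous, and the measure $d(1/D)$ has full support. By (4), $M\equiv0$. Now

$$M(t)=\int_{(t,\infty)}D(x)\,\big[V\Pr(T\in dx,Y=1)-C\Pr(T>x)\,dx\big].$$

Since $D>0$, the signed measure in brackets vanishes.

*Part 2.* Let $\kappa$ be the cutoff that Lemma 2 associates with $p$. Then $p^\kappa$ also solves (P), with the same $\Theta$ and $L$. The uncontrolled queue is infeasible, so $K$ is finite. Since $h=C/V<\mu_1$, the sequence $\mu$ is not linear on $\{0,\dots,K\}$. Thus $K\ge2$, $q_K<q_1$ and $\mu_K<K\mu_1$. The strict case of Lemma 2 now gives $p=p^\kappa$.

Suppose there are no removals. By (6), an entrant makes the queue length $k$ with probability $\mu_kp_k/\Theta$. Under each of the three rules, her service rate changes during $[0,t]$ with probability $O(t)$. The density of $T$ at zero therefore equals her expected initial service rate, which we denote by $h_0$. Part 1 requires $h_0=h$.

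Under preemptive LCFS, $h_0=\mu_1>h$.

Under random order, the Cauchy–Schwarz inequality gives

$$h_0=\frac1\Theta\sum_{k\ge1}\frac{\mu_k^2}{k}p_k>\frac{\Theta}{L}=h .$$

The inequality is strict because $\mu_k/k$ is not constant on $\{1,\dots,K\}$.

Under FCFS, take $\nu_\ell=G_\ell/L$ and $r_\ell$ as in (7). Then $\mathbb E_\nu[q]=\mathbb E_\nu[1/r]=h$, and

$$h_0=\frac1\Theta\sum_\ell\mu_\ell p_\ell q_\ell=\frac1h\,\mathbb E_\nu[q/r].$$

The sequence $q$ is nonincreasing and $1/r$ is nondecreasing. Moreover, $q_1>q_K$ and $r_1>1/\mu_1\ge1/\mu_K=r_K$. Their covariance under $\nu$ is thus strictly negative, so $h_0<h$. ∎

### A.6 Proof of Lemma 3

Start an FCFS copy of the system at date $0$, in the same state. Give it the same admission and service dates as the original, and rank agents from oldest to youngest.

At a service with $k$ agents present, the original serves a rank of at most $i$ with probability at most $\mu_i/\mu_k$. FCFS does so with probability exactly $\mu_i/\mu_k$. We can therefore couple the ranks so that the copy's is never larger, while rank $\ell$ in the copy is served at rate $q_\ell$.

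For every $\ell$, the $\ell$-th oldest agent in the copy is never older than the $\ell$-th oldest in the original. Indeed, this ordering holds at date $0$. It is preserved by aging, by common admissions, and by deleting a weakly smaller rank from the copy than from the original.

Now take the expected sum of $f(\text{age})$ at date $\tau$. In the original, Little's law shows that it equals the left side of the claimed inequality. In the copy, an agent admitted at place $k$ waits $T_k$. By (6), the agents admitted after date $0$ contribute

$$\sum_k\mu_kp_k\int_0^\tau f(t)\Pr(T_k>t)\,dt .$$

Letting $\tau\to\infty$ completes the proof. ∎

### A.7 Proof of Proposition 2

*Step 1: values under FCFS.* Let $\phi_k=\mathbb Ee^{\beta T_k}$, with $\phi_0=1$. These are finite because $\beta<C/V<\mu_1$. Conditioning on the first move gives

$$(\mu_k-\beta)\phi_k=q_k+\mu_{k-1}\phi_{k-1}.$$

For $k\ge2$, it follows that

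$$(\mu_k-\beta)(\phi_k-\phi_{k-1})=(q_{k-1}-q_k)(\phi_{k-1}-1)+\mu_{k-2}(\phi_{k-1}-\phi_{k-2}).$$

By induction, $\phi_k$ is nondecreasing. The value of place $k$,

$$U_k=\frac C\beta-\left(\frac C\beta-V\right)\phi_k,$$

is therefore nonincreasing. The function $g(k)=\mu_kU_k$ has increments

$$g(k)-g(k-1)=Vq_k-(C-\beta V)\phi_k .$$

These are nonincreasing, and eventually negative because $q_k\to0$. Hence $g$ is concave, and $g(k)\le c_1-c_2k$ for some $c_1,c_2>0$.

*Step 2: an upper bound.* Consider an obedient design without removals, so that $\gamma=\Theta$. Lemma 3 with $f(t)=\beta e^{\beta t}$ gives

$$0\le\gamma M(0)\le\sum_kg(k)p_k .$$

By Lemma 2, some cutoff has the same $L$, a weakly larger $\Theta$, and $\sum_kg(k)p_k^\kappa\ge0$.

The cutoffs that satisfy this last inequality have $L\le c_1/c_2$. They form a closed set by Fatou's lemma, and hence a compact one. Let $\kappa$ maximize (1) over this set. Its payoff bounds that of every obedient design without removals. It is positive because $g(1)>0$ makes the cutoff $1$ feasible, so $\kappa>0$.

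*Step 3: obedience.* Run FCFS with cutoff $\kappa$ and no messages. Let $x_\ell(t)$ be the probability that an agent is in place $\ell$ at age $t$. Then

$$x_\ell(0)=\frac{\mu_\ell p_\ell}{\Theta},\qquad\dot x_\ell=-\mu_\ell x_\ell+\mu_\ell x_{\ell+1}.$$

The ratios $y_\ell(t)=x_\ell(t)/x_\ell(0)$ satisfy $\dot y_\ell=-\mu_\ell y_\ell+a_\ell y_{\ell+1}$.

Suppose first that $K<\infty$. Set $y_{K+1}=0$ and $e_\ell=y_\ell-y_{\ell+1}$, so that $e_K\ge0$. For $\ell<K$, we have $e_\ell(0)=0$ and

$$\dot e_\ell=-\mu_\ell e_\ell+(q_{\ell+1}+a_\ell-a_{\ell+1})\,y_{\ell+1}+a_{\ell+1}e_{\ell+1}.$$

Backward induction on $\ell$ gives $e_\ell\ge0$. If $K=\infty$, truncate the initial distribution at a finite place and let that place tend to infinity. In either case, $y_\ell(t)$ is nonincreasing in $\ell$.

Since $U_\ell$ is also nonincreasing, Chebyshev's association inequality yields

$$e^{-\beta t}M(t)=\sum_\ell x_\ell(0)\,y_\ell(t)\,U_\ell\ \ge\ \Pr(T>t)\sum_\ell x_\ell(0)U_\ell=\frac{\Pr(T>t)}{\Theta}\sum_\ell g(\ell)p^\kappa_\ell\ \ge\ 0 .$$

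The design is obedient and attains the bound in Step 2. ∎
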